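\documentclass[11pt,leqno,oneside,letterpaper]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}
  {\endinnerrestated}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{subsection}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\Dsm}{\operatorname{Diff}^{\infty}_+(\mathbb R)}
\newcommand{\Dan}{\operatorname{Diff}^{\omega}_+(\mathbb R)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title[Smooth actions of $3$-manifold groups on the line]{JSJ decompositions, graph manifolds and smooth actions of $3$-manifold groups on the line}
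\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification. Primary 57M60, 57K30, 37C85}
\thanks{Key words: JSJ decomposition, graph manifolds, diffeomorphisms of the line, right-angled Artin groups}

\begin{abstract}
We prove that every finitely generated $3$-manifold group has a finite index subgroup which acts faithfully on the real line by $C^\infty$ diffeomorphisms. This was known for groups which virtually embed in right-angled Artin groups, and the main new case is that of closed graph manifolds which carry no non-positively curved metric. For a closed graph manifold we show that the action can be chosen to be real analytic if and only if the manifold is not a Nil manifold. The analytic actions are assembled from projective actions of the Seifert pieces which induce matching irrational slopes on the JSJ tori. Connected sums are handled by a combination theorem for free products.
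\end{abstract}

\maketitle

\section{Introduction}

Say that a group is {\it smoothly realisable} if it is isomorphic to a subgroup of $\Dsm$, the group of orientation-preserving $C^\infty$ diffeomorphisms of the line, and {\it analytically realisable} if it is isomorphic to a subgroup of the group $\Dan$ of real analytic ones. These are differentiable forms of left-orderability, which for a countable group amounts to having a faithful action on $\bR$ by orientation-preserving homeomorphisms. Finitely generated $3$-manifold groups are virtually left-orderable (\cite{BRW05}, \cite{Ag13}), and the problem which concerns us is whether they are virtually smoothly realisable.

Baik, Kim and Koberda showed that right-angled Artin groups are smoothly realisable \cite{BKK16}. Combined with the work of Agol \cite{Ag13}, Przytycki and Wise \cite{PW18}, and Liu \cite{Liu13}, this solves the problem for all closed, orientable, aspherical $3$-manifolds other than the graph manifolds which admit no non-positively curved metric. The method can go no further, since the groups of these exceptional manifolds do not virtually embed in right-angled Artin groups \cite{Liu13}. The geometric ones among them have well-known actions. As far as we are aware, the non-geometric ones have remained open.

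Throughout the paper a {\it graph manifold} is a closed, connected, orientable, irreducible $3$-manifold all of whose JSJ pieces are Seifert fibred. It is {\it non-geometric} if it is neither Seifert fibred nor finitely covered by a torus bundle. A group has a property {\it virtually} if one of its finite index subgroups does.

Our main result solves the problem in general.

\begin{restated}{\ref{thm: main}}
Every finitely generated $3$-manifold group is virtually smoothly realisable.
\end{restated}

The passage to a finite index subgroup cannot be avoided, even for non-geometric graph manifolds, as those which are $L$-spaces have non-left-orderable groups (\cite{BC17}, \cite{HRRW20}). Nor can the line be replaced by a compact $1$-manifold. By Niblo and Wise \cite{NW01}, the group of a non-geometric graph manifold contains the right-angled Artin group of the path with four vertices, and by Baik, Kim and Koberda \cite{BKK19} the latter has no faithful $C^2$ action on the circle or on a compact interval.

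For graph manifolds we obtain more than smoothness.

\begin{restated}{\ref{thm: analytic}}
The fundamental group of a graph manifold $W$ is virtually analytically realisable if and only if $W$ is not a Nil manifold.
\end{restated}

Theorem \ref{thm: analytic} does not follow from \cite{BKK16} even when $W$ is non-positively curved, because the actions constructed there are built from compactly supported diffeomorphisms.

The idea of producing actions of graph manifold groups by matching actions of the pieces along the JSJ tori comes from the theory of horizontal foliations. See Eisenbud, Hirsch and Neumann \cite{EHN81}, Brittenham, Naimi and Roberts \cite{BNR97}, and the slope detection framework of Boyer and Clay \cite{BC17}. Derbez and Wang \cite{DW12} glued $\widetilde{SL}_2(\bR)$-representations of the pieces of a finite cover in their work on Seifert volume. The difficulty for us is to make the glued action faithful. In a faithful action the fibres of adjacent pieces generate a copy of $\bZ^2$, so they cannot both be central in a single copy of $\widetilde{SL}_2(\bR)$. We therefore let each piece act through its own copy $G_t \leq \Dan$, whose centre is generated by translation by $t$, and choose the periods $t$ generically. All of these copies contain the group of translations, which is where the JSJ tori are sent.

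\begin{restated}{\ref{thm: gluing}}
Let $W$ be a $3$-manifold with a product decomposition. If the pieces of $W$ admit a matching family of faithful representations, then $\pi_1(W)$ is analytically realisable.
\end{restated}

The terms used here are defined in \S \ref{subsec: conventions} and \S \ref{sec: gluing}. We prove the theorem by twisting the gluings by a translation of length $s$ and letting $s$ tend to infinity in an imaginary direction. This is modelled on Shalen's proof that certain amalgamated products are linear \cite{Sh79}. Related combination theorems for projective actions on the circle are due to Kim, Koberda and Mj \cite{KKM19}. In our situation the pieces act through different Lie groups, and analytic continuation takes the place of a computation with matrices.

To deal with reducible manifolds we need to form free products. Some care is required here: Kim and Koberda showed that the finitely generated groups of $C^2$ diffeomorphisms of a compact $1$-manifold are not closed under this operation \cite{KK18}. On the line we prove the following.

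\begin{restated}{\ref{thm: free products}}
Let $A$ be a right-angled Artin group and let $H_1, \ldots, H_m$ be countable subgroups of $\Dsm$ whose non-trivial elements have nowhere dense fixed point sets. Then $H_1 * \cdots * H_m * A$ is smoothly realisable.
\end{restated}

\subsection*{Organisation of the paper}
Section \ref{sec: prelim} introduces the groups $G_t$ and constructs the finite covers of graph manifolds with which we work. The gluing theorem is proved in Section \ref{sec: gluing} and applied in Section \ref{sec: graph} to obtain Theorem \ref{thm: analytic}. Free products and Theorem \ref{thm: main} are the subject of Section \ref{sec: smooth}. The Appendix contains proofs of two background facts, one on right-angled Artin groups and one on the Heisenberg group.

\section{Preliminaries}
\label{sec: prelim}

We fix notation here and collect the results on $3$-manifolds that we use. Geometrisation and its standard consequences will be assumed; see \cite{AFW15} and \cite{Sc83}.

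\subsection{The groups \texorpdfstring{$G_t$}{Gt}}
For $s \in \bR$ let $\tau_s$ be the translation $x \mapsto x + s$, and set $\mathcal T = \{\tau_s : s \in \bR\}$. Identify $PSL_2(\bR)$ with the group of M\"obius transformations
\begin{equation}
\label{eqn: mobius}
z \mapsto \frac{az + b}{\bar b z + \bar a}, \qquad |a|^2 - |b|^2 = 1,
\end{equation}
acting on the unit circle. Given $t > 0$, let $G_t \leq \Dan$ be the group of all lifts of these transformations under the covering $x \mapsto e^{2\pi i x/t}$. It is a copy of the universal covering group of $PSL_2(\bR)$ with centre $\langle \tau_t \rangle$, and the map $x \mapsto tx$ conjugates $G_1$ to $G_t$. For every $t$, the lifts of the transformations (\ref{eqn: mobius}) with $b = 0$ are exactly the elements of $\mathcal T$.

Call an element of $G_1$ {\it elliptic} if its image in $PSL_2(\bR)$ is a non-trivial elliptic. Such an element is conjugate in $G_1$ to $\tau_\theta$ for a unique $\theta \in \bR \setminus \bZ$, its translation number, and its image in $SL_2(\bR)$ has trace $2 \cos \pi\theta$. The elliptic elements form an open set on which $\theta$ is a smooth function.

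The next lemma is classical (cf. \cite{EHN81}).

\begin{lemma}
\label{lemma: commutator}
If $|s| < 1$, then $\tau_s$ is a commutator in $G_1$.
\end{lemma}

\begin{proof}
For $u \geq 0$ let $g_u \in G_1$ be the commutator of lifts of the matrices
$$\begin{pmatrix} e^u & 0 \\ 0 & e^{-u} \end{pmatrix} \quad \text{and} \quad \begin{pmatrix} \cosh u & \sinh u \\ \sinh u & \cosh u \end{pmatrix}.$$
Then $g_u$ is continuous in $u$, $g_0 = \id$, and the image of $g_u$ in $SL_2(\bR)$ has trace $2 - 4\sinh^4 u$. So $g_u$ is elliptic for $0 < \sinh u < 1$, and over this range the absolute value of its translation number takes every value in $(0,1)$. The lemma follows because conjugates and inverses of commutators are commutators.
\end{proof}

\subsection{Conventions on graph manifolds}
\label{subsec: conventions}
A {\it product decomposition} of a closed, connected, orientable $3$-manifold $W$ is a non-empty finite family of disjoint tori which cuts $W$ into pieces
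$$M_v = \Sigma_v \times S^1,$$
where $\Sigma_v$ is a compact, connected, oriented surface with $\chi(\Sigma_v) < 0$ and $S^1$ is oriented. We write $g_v$ for the genus of $\Sigma_v$ and $\Gamma_v$ for $\pi_1(M_v) = \pi_1(\Sigma_v) \times \bZ$.

The pieces are indexed by the vertices of the dual graph. An oriented edge $e$ of this graph has a terminal vertex $e_+$, a reverse $\bar e$, and an associated torus $T_e = T_{\bar e}$. The oriented edges with $e_+ = v$ correspond bijectively to the components of $\partial M_v$, and we fix peripheral inclusions $i_e: H_1(T_e) \to \Gamma_{e_+}$. Let $c_e, h_e \in H_1(T_e)$ be the classes of the oriented boundary curve of $\Sigma_{e_+}$ and the oriented fibre of $M_{e_+}$.

The decomposition is {\it transverse} if $h_e$ and $h_{\bar e}$ are linearly independent for each $e$. In that case there are rational numbers $x_e, y_e$ such that
\begin{equation}
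\label{eqn: coefficients}
c_e = x_e h_e + y_e h_{\bar e} \ \text{ in } H_1(T_e; \bQ), \qquad y_e \ne 0.
\end{equation}
Every non-geometric graph manifold has a finite cover whose JSJ decomposition is a transverse product decomposition (\cite[Lemma 2.1]{KL98}; see also \cite{LW97}). We improve this cover using characteristic covers of the tori, as in Hempel \cite{He87}.

\begin{lemma}
\label{lemma: cover}
A non-geometric graph manifold has a finite cover with a transverse product decomposition such that
\begin{enumerate}
\item[{\rm (1)}] $g_v > \sum_{e_+ = v} (|x_e| + 2|y_e|)$ for each vertex $v$;
\item[{\rm (2)}] the dual graph has no loops and no multiple edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a finite cover $W$ which has a transverse product decomposition. Let $C$ be the maximum of the numbers $|x_e| + 2|y_e|$, let $k_v$ be the number of components of $\partial \Sigma_v$, and fix an integer $m$ with $m \geq (2C+1)k_v$ for all $v$.

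Capping off each boundary component of $\Sigma_v$ by a disk with a cone point of order $m$ gives an orbifold of Euler characteristic $\chi(\Sigma_v) + k_v/m < 0$, which is finitely covered by a surface. Hence there is a connected finite cover $\Sigma_v' \to \Sigma_v$, of degree $d_v$ say, which has degree $m$ on every boundary component. The surface $\Sigma_v'$ has $k_v' = k_v d_v/m$ boundary components, and its genus $g_v'$ satisfies $2g_v' - 2 + k_v' \geq d_v$. Thus
\begin{equation}
\label{eqn: genus}
g_v' > \frac{d_v - k_v'}{2} = \frac{k_v'}{2}\Big(\frac{m}{k_v} - 1\Big) \geq C k_v'.
\end{equation}

Let $M_v' = \Sigma_v' \times S^1 \to M_v$ be the product of this cover with the $m$-fold cover of $S^1$. Over each boundary torus $T$ of $M_v$ lie $d_v/m$ boundary tori of $M_v'$, each of which is the cover corresponding to $mH_1(T)$. Put $D = \prod_v d_v$ and take $D/d_v$ copies of $M_v'$ for each $v$. There are then $D/m$ tori over either side of each $T_e$, all of them isomorphic as covers of $T_e$. Pair them off, glue by isomorphisms of covers, and take a component. This gives a finite cover of $W$ with a transverse product decomposition. The boundary and fibre classes of a torus lying over $T_e$ project to $mc_e$, $mh_e$ and $mh_{\bar e}$, so its coefficients in (\ref{eqn: coefficients}) are still $x_e$ and $y_e$. Therefore (1) follows from (\ref{eqn: genus}).

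Since free groups are residually finite, the new dual graph has a connected finite cover without cycles of length $1$ or $2$. The pieces lift homeomorphically to the corresponding cover of the manifold, which consequently satisfies both (1) and (2).
\end{proof}

\subsection{Right-angled Artin groups}
A {\it right-angled Artin group} is a group with one generator for each vertex of a finite simple graph, and with defining relations which say that adjacent generators commute. The class is closed under finite free products and contains the finitely generated free groups.

\begin{thm}{\rm (Agol \cite{Ag13}, Przytycki--Wise \cite{PW18}, with Haglund--Wise \cite{HW08})}
\label{thm: special}
If $W$ is a closed, connected, orientable, irreducible $3$-manifold which is not a graph manifold, then $\pi_1(W)$ virtually embeds in a right-angled Artin group.
\end{thm}

We use the theorem of Baik, Kim and Koberda in the following local form. Its short proof is recalled in the Appendix.

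\begin{prop}{\rm (Baik--Kim--Koberda \cite{BKK16})}
\label{prop: bkk}
Let $b$ be a non-trivial element of a right-angled Artin group $B$, and let $x < y$ be interior points of a compact interval $I$. Then $B$ has an action on $I$ by $C^\infty$ diffeomorphisms, compactly supported in the interior of $I$, for which $b(x) = y$.
\end{prop}

\section{Faithful actions and gluing along tori}
\label{sec: gluing}

Suppose that $W$ has a product decomposition. A {\it matching family of representations} of its pieces consists of numbers $t_v > 0$ and homomorphisms $\rho_v: \Gamma_v \to G_{t_v}$ with the following property. For each torus $T_e$ there is a homomorphism $\lambda_e = \lambda_{\bar e}: H_1(T_e) \to \bR$, and for each oriented edge $e$ there is an element $u_e \in G_{t_{e_+}}$, such that
\[
\rho_{e_+}(i_e(a)) = u_e \, \tau_{\lambda_e(a)} \, u_e^{-1} \quad \text{for all } a \in H_1(T_e). \tag{$*$}
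\]
When the $\rho_v$ are faithful each $\lambda_e$ is injective, so its kernel in $H_1(T_e; \bR)$ is a line of irrational slope.

\begin{thm}
\label{thm: gluing}
Let $W$ be a $3$-manifold with a product decomposition. If the pieces of $W$ admit a matching family of faithful representations, then $\pi_1(W)$ is analytically realisable.
\end{thm}

The proof rests on the next lemma, in which no relation between the periods is assumed.

\begin{lemma}
\label{lemma: twisting}
Let $k \geq 1$ and $\varepsilon_1, \ldots, \varepsilon_k \in \{\pm 1\}$. For $1 \leq j \leq k-1$ let $t_j > 0$ and $g_j \in G_{t_j} \setminus \mathcal T$. Then the real analytic function
$$f(s) = \tau_{\varepsilon_k s} \, g_{k-1} \, \tau_{\varepsilon_{k-1} s} \cdots g_1 \, \tau_{\varepsilon_1 s}(0)$$
is not constant. In particular, it takes each value at most countably many times.
\end{lemma}

\begin{proof}
Put $f_1(s) = \varepsilon_1 s$ and $f_{j+1}(s) = g_j(f_j(s)) + \varepsilon_{j+1}s$, so that $f = f_k$.

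Call an open set $\Omega \subseteq \bC$ {\it admissible} if it contains $\bR$, contains the vertical segment joining each of its points to $\bR$, and contains the whole line $\sigma + i\bR$ for all but countably many $\sigma \in \bR$. An admissible set deformation retracts to $\bR$, so it is connected and simply connected. We show by induction on $j$ that $f_j$ extends holomorphically to an admissible set $\Omega_j$, and that on each vertical line contained in $\Omega_j$,
\[
\Imag f_j(\sigma + iy) - \varepsilon_j y \ \text{ is bounded as } y \to +\infty. \tag{$**$}
\]
The case $j = k$ implies the lemma. For $j = 1$ take $\Omega_1 = \bC$.

Assume the claim for some $j < k$. Let $\mu$ be the M\"obius transformation (\ref{eqn: mobius}) which $g_j$ lifts. Since $g_j \notin \mathcal T$ we have $b \ne 0$, and therefore
$$\mu(0) = b/\bar a \quad \text{and} \quad \mu(\infty) = a/\bar b \quad \text{both lie in } \bC \setminus \{0\}.$$
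The function $w(s) = \exp(2\pi i f_j(s)/t_j)$ is holomorphic on $\Omega_j$ and has modulus $1$ on $\bR$, whereas the zero and the pole of $\mu$ lie off the unit circle. So the set $Z$ of points of $\Omega_j$ which $w$ sends to this zero or pole is disjoint from $\bR$, and is closed and discrete in $\Omega_j$. In particular it is countable.

Let $\Omega_{j+1}$ consist of the points of $\Omega_j$ whose vertical segment to $\bR$ misses $Z$. It is open because these segments are compact and $\Omega_j \setminus Z$ is open, and it is admissible because only countably many vertical lines meet $Z$. On the simply connected set $\Omega_{j+1}$ the function $\mu \circ w$ is holomorphic and nowhere zero. Hence there is a holomorphic function $F$ on $\Omega_{j+1}$ with
$$\exp(2\pi i F/t_j) = \mu \circ w,$$
and we can choose it to agree with $g_j \circ f_j$ on $\bR$. Then $F(s) + \varepsilon_{j+1}s$ extends $f_{j+1}$.

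Now let $s = \sigma + iy$ move up a vertical line contained in $\Omega_{j+1}$. By $(**)$, $w(s)$ tends to either $0$ or $\infty$. In both cases $\mu(w(s))$ has a finite non-zero limit, so
$$\Imag F(s) = -\frac{t_j}{2\pi} \log |\mu(w(s))|$$
stays bounded. This is $(**)$ for $f_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: gluing}]
We use Serre's description of the fundamental group of a graph of groups \cite[\S I.5]{Se80}. Let $\Pi$ be the group generated by the groups $\Gamma_v$ and the oriented edges, subject to the relations
$$\bar e = e^{-1} \quad \text{and} \quad e \, i_e(a) \, e^{-1} = i_{\bar e}(a) \ \text{ for } a \in H_1(T_e).$$
Then $\pi_1(W)$ is the subgroup of $\Pi$ made up of the products
$$\gamma = \gamma_0 e_1 \gamma_1 \cdots e_k \gamma_k,$$
where $e_1, \ldots, e_k$ is an edge loop at a base vertex $v_0$, $\gamma_0 \in \Gamma_{v_0}$, and $\gamma_j \in \Gamma_{(e_j)_+}$ for $j \geq 1$. An expression for $\gamma$ with $k$ minimal is {\it reduced}: if $e_{j+1} = \bar e_j$, then $\gamma_j$ is not in the image of $i_{e_j}$.

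Choose signs $\varepsilon(e) = \pm 1$ with $\varepsilon(\bar e) = -\varepsilon(e)$. For $s \in \bR$ set
$$\rho^s|_{\Gamma_v} = \rho_v \quad \text{and} \quad \rho^s(e) = u_{\bar e} \, \tau_{\varepsilon(e)s} \, u_e^{-1}.$$
Since translations commute, $(*)$ shows that this defines a homomorphism $\rho^s: \Pi \to \Dan$. We will show that each non-trivial $\gamma \in \pi_1(W)$ lies in the kernel of $\rho^s$ for at most countably many $s$. As $\pi_1(W)$ is countable, it then follows that some $\rho^s$ is faithful on $\pi_1(W)$.

Write $\gamma$ in reduced form. If $k = 0$, then $\rho^s(\gamma) = \rho_{v_0}(\gamma_0) \ne \id$ for all $s$. If $k \geq 1$, then
$$\rho^s(\gamma) = g_0 \, \tau_{\varepsilon(e_1)s} \, g_1 \cdots g_{k-1} \, \tau_{\varepsilon(e_k)s} \, g_k,$$
where $g_0, \ldots, g_k$ do not depend on $s$. For $1 \leq j \leq k-1$, writing $v$ for the common terminal vertex of $e_j$ and $\bar e_{j+1}$, we have
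$$g_j = u_{e_j}^{-1} \, \rho_v(\gamma_j) \, u_{\bar e_{j+1}} \in G_{t_v}.$$

We claim that $g_j \notin \mathcal T$ for these $j$. Otherwise $\rho_v(\gamma_j)$ conjugates $u_{\bar e_{j+1}} \mathcal T u_{\bar e_{j+1}}^{-1}$ onto the abelian group $u_{e_j} \mathcal T u_{e_j}^{-1}$. Let $P$ and $P'$ be the images of $i_{e_j}$ and $i_{\bar e_{j+1}}$. By $(*)$ and the faithfulness of $\rho_v$, the subgroups $P$ and $\gamma_j P' \gamma_j^{-1}$ of $\pi_1(\Sigma_v) \times \bZ$ commute. But $\chi(\Sigma_v) < 0$, so the stabilisers of distinct boundary components of the universal cover of $\Sigma_v$ do not commute. It follows that $\bar e_{j+1} = e_j$ and $\gamma_j \in P$, which is impossible in a reduced expression.

Finally, if $\rho^s(\gamma) = \id$, then
$$\tau_{\varepsilon(e_1)s} \, g_1 \cdots g_{k-1} \, \tau_{\varepsilon(e_k)s}(0) = g_0^{-1}g_k^{-1}(0).$$
By the claim and Lemma \ref{lemma: twisting}, this holds for at most countably many $s$.
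\end{proof}

\section{Analytic actions of graph manifold groups}
\label{sec: graph}

\begin{thm}
\label{thm: analytic}
The fundamental group of a graph manifold $W$ is virtually analytically realisable if and only if $W$ is not a Nil manifold.
\end{thm}

We first find faithful representations of a single piece with prescribed boundary behaviour. We then treat the non-geometric and geometric manifolds in turn.

\subsection{Faithful representations of the pieces}
Let $\Sigma$ be a compact, connected, oriented surface of genus $g \geq 1$ with $k \geq 1$ boundary components. Its fundamental group
$$F = \langle a_1, b_1, \ldots, a_g, b_g, c_1, \ldots, c_k \mid [a_1, b_1] \cdots [a_g, b_g] c_1 \cdots c_k = 1 \rangle$$
is free of rank $n = 2g + k - 1$, and the $c_i$ represent the oriented boundary components. Say that $\theta \in \bR^k$ is {\it faithfully realised} on $\Sigma$ if there is a homomorphism $\rho: F \to G_1$ such that the induced homomorphism $F \to PSL_2(\bR)$ is injective and $\rho(c_i)$ is conjugate in $G_1$ to $\tau_{\theta_i}$ for each $i$.

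\begin{prop}
\label{prop: pieces}
Almost every $\theta \in \bR^k$ with $|\theta_1 + \cdots + \theta_k| < g$ is faithfully realised on $\Sigma$.
\end{prop}

\begin{proof}
The space $\operatorname{Hom}(F, G_1) \cong G_1^n$ is a connected real analytic manifold. Let $N$ be the set of $\rho$ whose projection to $PSL_2(\bR)$ is not injective. Since $F$ embeds in $PSL_2(\bR)$, the condition that a given non-trivial element of $F$ lie in the kernel of this projection defines a proper analytic subset. So $N$ is a countable union of null sets, and hence is null.

Let $U$ be the open set of those $\rho$ for which every $\rho(c_i)$ is elliptic, and let $\Theta: U \to \bR^k$ be the smooth map which records their translation numbers. If $\theta \in (\bR \setminus \bZ)^k$ and $|\sum \theta_i| < g$, then $\Theta^{-1}(\theta) \ne \emptyset$. Indeed, we can send $c_i$ to $\tau_{\theta_i}$ and use Lemma \ref{lemma: commutator} to send each $[a_j, b_j]$ to the translation by $-\frac1g \sum \theta_i$.

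By Sard's theorem almost every $\theta$ is a regular value of $\Theta$. Cover the regular points of $\Theta$ by countably many charts in which $\Theta$ is a linear projection. Applying Fubini's theorem in each chart shows that for almost every regular value $\theta$, the set $N \cap \Theta^{-1}(\theta)$ is null in the manifold $\Theta^{-1}(\theta)$. For such $\theta$, a non-empty fibre $\Theta^{-1}(\theta)$ contains a point outside $N$, as required.
\end{proof}

Suppose that $\theta$ is faithfully realised by $\rho$ and that $t > 0$. Conjugating $\rho$ by $x \mapsto tx$ and sending the fibre class $h$ to the central element $\tau_t$ gives a homomorphism
\begin{equation}
\label{eqn: piece rep}
\rho_{\theta, t}: \pi_1(\Sigma \times S^1) = F \times \langle h \rangle \to G_t.
\end{equation}
It is faithful, since $F$ injects into $G_t/\langle \tau_t \rangle$ and $\tau_t$ has infinite order. Its restriction to the $i^{th}$ peripheral subgroup is conjugate in $G_t$ to the action by translations in which $h$ acts as $\tau_t$ and $c_i$ acts as $\tau_{t\theta_i}$.

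\subsection{Non-geometric graph manifolds}

\begin{prop}
\label{prop: non-geometric}
Suppose that $W$ has a transverse product decomposition which satisfies conditions $(1)$ and $(2)$ of Lemma \ref{lemma: cover}. Then $\pi_1(W)$ is analytically realisable.
\end{prop}

\begin{proof}
Let $V$ be the vertex set of the dual graph and consider a vector of periods $\mathbf t = (t_v) \in (1,2)^V$. For an oriented edge $e$ from $w$ to $v$, transversality allows us to define $\lambda_e = \lambda_{\bar e}: H_1(T_e) \to \bR$ by
$$\lambda_e(h_e) = t_v \quad \text{and} \quad \lambda_e(h_{\bar e}) = t_w.$$
By (\ref{eqn: coefficients}) we have $\lambda_e(c_e) = t_v \theta_e(\mathbf t)$, where
$$\theta_e(\mathbf t) = x_e + y_e \frac{t_w}{t_v}.$$

Fix $v$ and put $\theta_v(\mathbf t) = (\theta_e(\mathbf t))_{e_+ = v}$. As $0 < t_w/t_v < 2$, condition (1) gives
$$\Big| \sum_{e_+ = v} \theta_e(\mathbf t) \Big| < g_v.$$
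By condition (2), the edges ending at $v$ begin at distinct vertices, none of which is $v$. Since each $y_e$ is non-zero, the map $\mathbf t \mapsto \theta_v(\mathbf t)$ is therefore a submersion, and so the preimage of a null set is null. Proposition \ref{prop: pieces} now shows that $\theta_v(\mathbf t)$ is faithfully realised on $\Sigma_v$ for almost every $\mathbf t$.

Choose $\mathbf t$ so that this holds for all $v$ at once, and let $\rho_v = \rho_{\theta_v(\mathbf t), t_v}$ be the faithful representation (\ref{eqn: piece rep}). If $e_+ = v$, then up to conjugation in $G_{t_v}$, the homomorphism $\rho_v \circ i_e$ sends the basis $h_e, c_e$ of $H_1(T_e)$ to the translations by $\lambda_e(h_e)$ and $\lambda_e(c_e)$. Thus the $\rho_v$ form a matching family, and Theorem \ref{thm: gluing} applies.
\end{proof}

\subsection{Geometric graph manifolds}
The exception in Theorem \ref{thm: analytic} is accounted for by the following proposition, which is proved in the Appendix. Let $\mathcal H$ denote the integral Heisenberg group.

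\begin{prop}
\label{prop: heisenberg}
The group $\mathcal H$ is not analytically realisable. It is isomorphic to a subgroup of $\Dsm$ whose non-trivial elements have discrete fixed point sets.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: analytic}]
If $W$ is non-geometric, apply Lemma \ref{lemma: cover} and Proposition \ref{prop: non-geometric}. Otherwise $W$ admits one of the geometries $S^3$, $\mathbb E^3$, Sol, $\widetilde{SL}_2$, $\mathbb H^2 \times \bR$ or Nil, and we use the description of the finite covers of such manifolds in \cite{Sc83}.

In the first two cases $\pi_1(W)$ is virtually trivial or virtually $\bZ^3$, so it virtually embeds in $\mathcal T$.

In the Sol case $\pi_1(W)$ is virtually $\bZ^2 \rtimes_\phi \bZ$, where $\phi$ has an irrational eigenvalue $\nu > 1$. A non-zero homomorphism $\ell: \bZ^2 \to \bR$ with $\ell \circ \phi = \nu \ell$ is injective. Sending $a \in \bZ^2$ to $\tau_{\ell(a)}$ and the generator of $\bZ$ to $x \mapsto \nu x$ gives a faithful affine action.

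In the $\widetilde{SL}_2$ case $W$ is finitely covered by a circle bundle with non-zero Euler number over a closed orientable hyperbolic surface $S$. Any two such bundles over $S$ cover a third, so $\pi_1(W)$ is commensurable with the fundamental group of the unit tangent bundle of $S$. This group is a lattice in $G_1$.

In the $\mathbb H^2 \times \bR$ case $\pi_1(W)$ virtually embeds in $\pi_1(S \times S^1)$, where $S$ has genus $2$. Cut $S$ into two one-holed tori. By Proposition \ref{prop: pieces} there is a $\theta \in (-1,1)$ such that $\theta$ is faithfully realised on the first and $-\theta$ on the second. The two surfaces induce opposite orientations on their common boundary, so $\rho_{\theta, 1}$ and $\rho_{-\theta, 1}$ form a matching family. Hence $\pi_1(S \times S^1)$ is analytically realisable by Theorem \ref{thm: gluing}.

Lastly, if $W$ is a Nil manifold, then every finite index subgroup of $\pi_1(W)$ contains a copy of $\mathcal H$. None of them is analytically realisable, by Proposition \ref{prop: heisenberg}.
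\end{proof}

\section{Smooth actions of free products and \texorpdfstring{$3$}{3}-manifold groups}
\label{sec: smooth}

\subsection{Free products}

\begin{thm}
\label{thm: free products}
Let $A$ be a right-angled Artin group and let $H_1, \ldots, H_m$ be countable subgroups of $\Dsm$ whose non-trivial elements have nowhere dense fixed point sets. Then $H_1 * \cdots * H_m * A$ is smoothly realisable.
\end{thm}

As in \cite{BKK16}, we deal with each word separately in its own part of the line.

\begin{lemma}
\label{lemma: words}
Let $B$ be a right-angled Artin group and let $\mathcal S \subset \Dsm$ be a countable set of diffeomorphisms with nowhere dense fixed point sets. There is a homomorphism $\alpha: B \to \Dsm$ such that
$$h_k \alpha(b_k) \cdots h_1 \alpha(b_1) \ne \id$$
for all $k \geq 1$, $h_1, \ldots, h_k \in \mathcal S$ and $b_1, \ldots, b_k \in B \setminus \{1\}$.
\end{lemma}

\begin{proof}
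Fix one such sequence and a number $R$. We will find disjoint compact intervals $I_1, \ldots, I_k \subset (R, \infty)$, and a smooth action of $B$ compactly supported in the interior of each, so that the required inequality holds for every $\alpha$ which restricts to these actions.

Since the $h_j$ are increasing homeomorphisms with nowhere dense fixed point sets, there are points $p_1, \ldots, p_{k+1} > R$ with
$$p_{j+1} = h_j(p_j) \ne p_j \quad \text{for } 1 \leq j \leq k.$$
Non-consecutive points of this sequence may coincide. Choose $\eta > 0$ smaller than the distance between any two distinct ones, and $C \geq 1$ such that $C^{-1} \leq h_j' \leq C$ on $[p_j, p_j + \eta]$ for each $j$. Put $L = 5C^2$, choose $\delta_1 > 0$ with $2L(CL)^k \delta_1 < \eta$, and define $\delta_2, \ldots, \delta_{k+1}$ by
$$h_j(p_j + L\delta_j) = p_{j+1} + \delta_{j+1}.$$
By induction and the mean value theorem, $C^{-1}L\delta_j \leq \delta_{j+1} \leq CL\delta_j$ for $j \leq k$, and $2L\delta_j < \eta$ for $j \leq k+1$. In particular the $\delta_j$ are strictly increasing and $\delta_{j+2} \geq 5L\delta_j$. Set
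$$I_j = [p_j + \tfrac12 \delta_j, \ p_j + 2L\delta_j] \subset (p_j, p_j + \eta).$$
These intervals are pairwise disjoint. This is clear for $I_j$ and $I_l$ when $p_j \ne p_l$. If $p_j = p_l$ and $j < l$, then $l \geq j+2$, so that $\frac12 \delta_l > 2L\delta_j$.

By Proposition \ref{prop: bkk}, we can let $B$ act on $I_j$ so that $b_j$ takes $p_j + \delta_j$ to $p_j + L\delta_j$. For any $\alpha$ which restricts to these actions, $h_j \alpha(b_j)$ takes $p_j + \delta_j$ to $p_{j+1} + \delta_{j+1}$. The whole word therefore takes $p_1 + \delta_1$ to $p_{k+1} + \delta_{k+1}$, and these points differ because $0 < \delta_1 < \delta_{k+1} < \eta$.

There are only countably many sequences. Carry out the construction for each in turn, taking $R$ at the $n^{th}$ step to exceed both $n$ and all the intervals chosen so far. We obtain a locally finite family of disjoint intervals. Let $\alpha$ be given by the chosen actions on these intervals and by the identity elsewhere. Local finiteness ensures that each $\alpha(b)$ is a $C^\infty$ diffeomorphism.
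\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: free products}]
Let $B$ be the free product of $A$ with the free group on $z_1, \ldots, z_m$, and let $\mathcal S$ consist of $\tau_1$, $\tau_{-1}$ and the non-trivial elements of the $H_i$. Take $\alpha$ as in Lemma \ref{lemma: words}. It is injective, because $\tau_{-1}\alpha(b)\tau_1\alpha(b) \ne \id$ for $b \ne 1$. Define
$$\Psi: H_1 * \cdots * H_m * A \to \Dsm$$
to be $\alpha$ on $A$ and $h \mapsto \alpha(z_i) h \alpha(z_i)^{-1}$ on $H_i$. Then $\Psi$ is injective on each factor.

An element which is not conjugate into a factor is conjugate to a product $h_k a_k \cdots h_1 a_1$ with $k \geq 1$, $h_j \in H_{i_j} \setminus \{1\}$ and $a_j \in A$, where $a_j \ne 1$ whenever $i_j = i_{j-1}$. Here we set $i_0 = i_k$. The image of this product under $\Psi$ is conjugate to $h_k \alpha(b_k) \cdots h_1 \alpha(b_1)$, where
$$b_j = z_{i_j}^{-1} a_j z_{i_{j-1}} \ne 1.$$
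It is non-trivial by the choice of $\alpha$, so $\Psi$ is injective.
\end{proof}

\subsection{Finitely generated \texorpdfstring{$3$}{3}-manifold groups}

\begin{thm}
\label{thm: main}
Every finitely generated $3$-manifold group is virtually smoothly realisable.
\end{thm}

\begin{proof}
Consider the following two properties of a group, both of which pass to subgroups:
\begin{enumerate}
\item[(a)] it embeds in a right-angled Artin group;
\item[(b)] it is isomorphic to a subgroup of $\Dsm$ whose non-trivial elements have discrete fixed point sets.
\end{enumerate}
The fundamental group of a closed, connected, orientable, irreducible $3$-manifold $W$ virtually has one of them. If $W$ is not a graph manifold, then (a) holds virtually by Theorem \ref{thm: special}. If $W$ is a Nil manifold, then $\pi_1(W)$ virtually embeds in $\mathcal H$ and (b) holds virtually by Proposition \ref{prop: heisenberg}. For the other graph manifolds (b) holds virtually by Theorem \ref{thm: analytic}, since a non-trivial analytic diffeomorphism has isolated fixed points.

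Now let $\Gamma$ be a finitely generated $3$-manifold group. By Scott's core theorem \cite{Sc73} it is the group of a compact $3$-manifold, which we can take to be orientable after passing to a subgroup of index at most $2$. Cap off any spherical boundary components and decompose along essential spheres and compressing disks. This gives
$$\Gamma = \Gamma_1 * \cdots * \Gamma_n,$$
where each $\Gamma_j$ is either infinite cyclic or the group of a compact, orientable, irreducible $3$-manifold $M_j$ with empty or incompressible boundary. When $\partial M_j \ne \emptyset$, the group $\Gamma_j$ embeds in that of the double of $M_j$, which is closed, orientable and irreducible. So each $\Gamma_j$ has a finite index normal subgroup $\Gamma_j'$ which satisfies (a) or (b).

By the Kurosh subgroup theorem, the kernel $\Gamma'$ of $\Gamma \to \prod_j \Gamma_j/\Gamma_j'$ is the free product of a finitely generated free group and finitely many conjugates of the groups $\Gamma_j'$. The free group and the factors which satisfy (a) together embed in a single right-angled Artin group, and the remaining factors satisfy (b). Theorem \ref{thm: free products} now shows that $\Gamma'$ is smoothly realisable.
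\end{proof}

For manifolds with a hyperbolic piece, the actions above come from right-angled Artin groups and are far from analytic. Our methods do not address the following question.

\begin{question}
Is the fundamental group of every closed hyperbolic $3$-manifold virtually analytically realisable?
\end{question}

\appendix
\section{Right-angled Artin groups and the Heisenberg group}

We include proofs of Propositions \ref{prop: bkk} and \ref{prop: heisenberg} for the reader's convenience, and claim no originality for either. The first argument is that of Baik, Kim and Koberda \cite{BKK16}. The smooth action in the second is of the type constructed by Farb and Franks \cite{FF03}, and the analytic obstruction is a standard argument with commuting germs.

\begin{proof}[Proof of Proposition \ref{prop: bkk}]
Write $b = w_k \cdots w_1$, where $w_j$ is a product of non-zero powers of the elements of a non-empty set $S_j$ of pairwise commuting generators. Choose the expression so that $\sum_j j|S_j|$ is minimal. Each generator in $S_{j+1}$ fails to commute with some generator in $S_j$, since otherwise we could move its power into $w_j$ and decrease the sum. Working down from $j = k$, we can therefore pick $v_j \in S_j$ so that $v_j$ and $v_{j+1}$ never commute. Let $n_j \ne 0$ be the exponent of $v_j$ in $w_j$.

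Set $J_j = (j - \frac14, j + \frac54)$, so that $J_j \cap J_l = \emptyset$ when $|j - l| \geq 2$. Using the flow of a vector field, choose a diffeomorphism $\varphi_j$ compactly supported in $J_j$ with $\varphi_j^{n_j}(j) = j+1$. Send each generator $v$ to the product of the $\varphi_j$ for which $v_j = v$. Distinct commuting generators are sent to diffeomorphisms with disjoint supports, so this is a compactly supported action of $B$ on $\bR$. As $v_{j \pm 1} \notin S_j$, the element $w_j$ acts on $J_j$ as $\varphi_j^{n_j}$. Hence $b(1) = k+1$. Now conjugate by a diffeomorphism from $\bR$ to the interior of $I$ which takes $1$ to $x$ and $k+1$ to $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: heisenberg}]
Write $\mathcal H = \langle x, y, z \mid x^{-1}yx = yz, \ z \text{ central} \rangle$.

We begin with the smooth action. Let $\varphi_r$ be the flow of a smooth $1$-periodic vector field on $\bR$ which is positive off $\bZ$ and vanishes to infinite order on $\bZ$. Let $x$ act as $\tau_1$, let $z$ act as $\varphi_1$, and let $y$ act on $[n, n+1]$ as $\varphi_{n + \sqrt 2}$. The last map is smooth because every $\varphi_r$ is infinitely tangent to the identity at the integers, and the relations of $\mathcal H$ hold. The element $x^l y^p z^q$ has no fixed points if $l \ne 0$. If $l = 0$ and $(p, q) \ne (0,0)$, it acts on $[n, n+1]$ by flowing for the non-zero time $p(n + \sqrt 2) + q$, so its fixed point set is $\bZ$.

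Suppose next that $\mathcal H \leq \Dan$. If $z$ had no fixed point, then $x$ and $y$ would induce commuting homeomorphisms of the circle $\bR/\langle z \rangle$. These preserve a probability measure, and mean translation with respect to its lift is a homomorphism $\mathcal H \to \bR$ which is non-zero on the commutator $z$. This is absurd, so $\Fix(z)$ is a non-empty closed discrete set. The group $\mathcal H$ acts on it preserving order, and hence through a trivial or infinite cyclic quotient. After changing generators we may assume that $y$ fixes it pointwise. Put $E = \langle y, z \rangle \cong \bZ^2$. Every non-trivial $f \in E$ has $\Fix(f) = \Fix(z)$, since $\Fix(f)$ is closed, discrete and $z$-invariant, while every non-trivial $z$-orbit accumulates on $\Fix(z)$.

Fix $p \in \Fix(z)$ and let $\xi$ be the coordinate centred at $p$. For non-trivial $f \in E$ write $f(\xi) = \xi + a\xi^n + \cdots$ with $n \geq 1$ and $a \ne 0$. The exponent $n$ is the same for all such $f$. For if $g(\xi) = \xi + b\xi^m + \cdots$ with $b \ne 0$ and $m > n$, then $f \circ g - g \circ f$ has leading term $(n-m)ab\,\xi^{m+n-1}$ when $n \geq 2$, and $\big((1+a) - (1+a)^m\big)b\,\xi^m$ when $n = 1$. We thus get an injective homomorphism $\kappa_p: E \to \bR$, given by $\log(1+a)$ if $n = 1$ and by $a$ if $n \geq 2$. The sign of $f - \id$ is that of $\kappa_p(f)$ on the component of $\bR \setminus \Fix(z)$ to the right of $p$, and that of $(-1)^n\kappa_p(f)$ on the component to the left.

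It follows that the sets $E_J = \{f \in E : f > \id \text{ on } J\}$, for $J$ a component of $\bR \setminus \Fix(z)$, are equal or mutually inverse for adjacent components. So for a fixed $\kappa = \kappa_p$, each of them is $\{\kappa > 0\}$ or $\{\kappa < 0\}$. Conjugation by $x$ permutes the sets $E_J$, and hence $\kappa(x^{-1}fx) = c\,\kappa(f)$ for a real constant $c$ and all $f \in E$. Taking $f = z$ gives $c = 1$. Taking $f = y$ then gives $\kappa(z) = 0$, which contradicts the injectivity of $\kappa$.
\end{proof}

{\footnotesize
\begin{thebibliography}{HRRW20}

\bibitem[Ag13]{Ag13} I. Agol, {\it The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem[AFW15]{AFW15} M. Aschenbrenner, S. Friedl and H. Wilton, {\it $3$-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem[BKK16]{BKK16} H. Baik, S. Kim and T. Koberda, {\it Right-angled Artin groups in the $C^\infty$ diffeomorphism group of the real line}, Israel J. Math. 213 (2016), 175--182.

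\bibitem[BKK19]{BKK19} H. Baik, S. Kim and T. Koberda, {\it Unsmoothable group actions on compact one-manifolds}, J. Eur. Math. Soc. 21 (2019), 2333--2353.

\bibitem[BC17]{BC17} S. Boyer and A. Clay, {\it Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. 310 (2017), 159--234.

\bibitem[BRW05]{BRW05} S. Boyer, D. Rolfsen and B. Wiest, {\it Orderable $3$-manifold groups}, Ann. Inst. Fourier 55 (2005), 243--288.

\bibitem[BNR97]{BNR97} M. Brittenham, R. Naimi and R. Roberts, {\it Graph manifolds and taut foliations}, J. Differential Geom. 45 (1997), 446--470.

\bibitem[DW12]{DW12} P. Derbez and S. Wang, {\it Graph manifolds have virtually positive Seifert volume}, J. London Math. Soc. 86 (2012), 17--35.

\bibitem[EHN81]{EHN81} D. Eisenbud, U. Hirsch and W. Neumann, {\it Transverse foliations of Seifert bundles and self homeomorphism of the circle}, Comment. Math. Helv. 56 (1981), 638--660.

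\bibitem[FF03]{FF03} B. Farb and J. Franks, {\it Groups of homeomorphisms of one-manifolds III: nilpotent subgroups}, Ergodic Theory Dynam. Systems 23 (2003), 1467--1484.

\bibitem[HW08]{HW08} F. Haglund and D. Wise, {\it Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem[HRRW20]{HRRW20} J. Hanselman, J. Rasmussen, S. Rasmussen and L. Watson, {\it L-spaces, taut foliations, and graph manifolds}, Compos. Math. 156 (2020), 604--612.

\bibitem[He87]{He87} J. Hempel, {\it Residual finiteness for $3$-manifolds}, in Combinatorial group theory and topology, Ann. of Math. Stud. 111, Princeton Univ. Press, 1987, 379--396.

\bibitem[KL98]{KL98} M. Kapovich and B. Leeb, {\it $3$-manifold groups and nonpositive curvature}, Geom. Funct. Anal. 8 (1998), 841--852.

\bibitem[KK18]{KK18} S. Kim and T. Koberda, {\it Free products and the algebraic structure of diffeomorphism groups}, J. Topol. 11 (2018), 1054--1076.

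\bibitem[KKM19]{KKM19} S. Kim, T. Koberda and M. Mj, {\it Flexibility of group actions on the circle}, Lecture Notes in Math. 2231, Springer, 2019.

\bibitem[Liu13]{Liu13} Y. Liu, {\it Virtual cubulation of nonpositively curved graph manifolds}, J. Topol. 6 (2013), 793--822.

\bibitem[LW97]{LW97} J. Luecke and Y.-Q. Wu, {\it Relative Euler number and finite covers of graph manifolds}, in Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.1, 1997, 80--103.

\bibitem[NW01]{NW01} G. Niblo and D. Wise, {\it Subgroup separability, knot groups and graph manifolds}, Proc. Amer. Math. Soc. 129 (2001), 685--693.

\bibitem[PW18]{PW18} P. Przytycki and D. Wise, {\it Mixed $3$-manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018), 319--347.

\bibitem[Sc73]{Sc73} P. Scott, {\it Compact submanifolds of $3$-manifolds}, J. London Math. Soc. 7 (1973), 246--250.

\bibitem[Sc83]{Sc83} P. Scott, {\it The geometries of $3$-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

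\bibitem[Se80]{Se80} J.-P. Serre, {\it Trees}, Springer, 1980.

\bibitem[Sh79]{Sh79} P. Shalen, {\it Linear representations of certain amalgamated products}, J. Pure Appl. Algebra 15 (1979), 187--197.

\end{thebibliography}
}

\end{document}
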